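\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\U}{\widetilde{\mathbf U}^\imath}
\newcommand{\UU}{\ddot{\mathbf U}^\imath}
\newcommand{\Br}{\mathcal B}
\newcommand{\BB}{\ddot{\mathcal B}}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\hh}{\mathsf h}
\newcommand{\vv}{\mathsf v}
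\newcommand{\du}{\mathfrak t}
\newcommand{\ep}{\epsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\tb}{\tilde b}
\newcommand{\bB}{\mathbf B}
\newcommand{\bTH}{\boldsymbol\Theta}
\newcommand{\bDel}{\boldsymbol\Delta}

\begin{document}

\title[Miki automorphisms of $\imath$quantum toroidal algebras]
{Miki automorphisms of split $\imath$quantum toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miki in type A, and Laurie in the other untwisted types, showed that a quantum toroidal algebra has an automorphism exchanging its two quantum affine subalgebras. We prove the corresponding theorem for split $\imath$quantum toroidal algebras of every untwisted type of rank at least two. We also construct on these algebras an action of the extended double affine braid group, and an action of the braid group on three strands lifting $SL_2(\Z)$.
\end{abstract}

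\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\g$ be a simple Lie algebra. The quantum toroidal algebra of $\g$ is obtained by writing Drinfeld's current relations for the affine Cartan matrix \cite{GKV95}. It receives two maps from the quantum affine algebra, a horizontal one and a vertical one, which correspond to the two loop variables of $\g[s^{\pm1},t^{\pm1}]$. The definition treats these variables very differently. Nevertheless, Miki \cite{Mi99} found in type A an automorphism that exchanges them. Laurie extended this result to simply laced types \cite{La24} and then to all untwisted types \cite{La25}, where he used it to construct tensor products of integrable modules. For the tubular types, related symmetries arise from Hall algebras of weighted projective lines \cite{BS13}.

An $\imath$quantum group is the coideal subalgebra in a quantum symmetric pair. The program of Bao and Wang \cite{BW18} asks for $\imath$analogues of the basic structures of quantum groups. Building on the rank one work of Baseilhac and Kolb \cite{BK20}, Drinfeld type presentations of split affine $\imath$quantum groups were found by Lu and Wang in type ADE \cite{LW21} and by Zhang in type BCFG \cite{Z22}.

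These relations can again be written for a Kac--Moody Cartan matrix. The resulting $\imath$quantum loop algebras were related to $\imath$Hall algebras by Lu and Ruan \cite{LR21}. Lu and Pan \cite{LP26} recently treated arbitrary Kac--Moody type and constructed a Drinfeld coaction. Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV26} realized these algebras through coideal subalgebras of completed quantum loop algebras. For an affine Cartan matrix one obtains the \emph{$\imath$quantum toroidal algebra} $\UU$.

The algebra $\UU$ also has a horizontal and a vertical affine subalgebra, so one may ask whether Miki's theorem holds for it. As far as we know, neither such an automorphism nor a braid group action on $\UU$ has been constructed in any of the types considered here.

\subsection{Main results}
Let $\U$ be the universal split affine $\imath$quantum group of $\g$, and let $\hh,\vv:\U\to\UU$ be the horizontal and vertical homomorphisms. The central elements attached to the two null roots are $\K_\delta$ and $C$.

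\begin{maintheorem}
Let $\g$ be a simple Lie algebra of rank at least two.
\begin{enumerate}
\item The extended double affine braid group acts on $\UU$, and $\hh$ and $\vv$ are equivariant for its two affine braid subgroups.
\item There is an automorphism $\Phi$ of $\UU$ which exchanges the images of $\hh$ and $\vv$ and satisfies
\[
\Phi\circ\vv=\hh,\qquad \Phi(C)=\K_\delta,\qquad \Phi(\K_\delta)=C^{-1}.
\]
\item The braid group on three strands acts on $\UU$, with its half twist acting as $\Phi$. It fixes the finite type generators and acts on $\K_\delta,C$ through $SL_2(\Z)$.
\end{enumerate}
\end{maintheorem}

The precise statements are Theorems \ref{thm:braid}, \ref{thm:psi}, \ref{thm:A} and Corollary \ref{cor:Miki}.

Our plan is that of Miki and Laurie: construct a braid group action, and then lift Cherednik's duality from the group to the algebra. Two features of the $\imath$setting get in the way. There is no triangular decomposition. Moreover, commuting with an imaginary root vector sends $B_{j,l}$ to a multiple of $B_{j,l+1}-B_{j,l-1}C$, so it cannot be used to move a relation from one index to the next.

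We get around both by the method of \cite{Z22}, which has its origin in Damiani's work \cite{Da12}. There the Serre relations are imposed only for equal indices, where they are images of finite type relations under degree shift automorphisms. The relations between imaginary and real root vectors at different nodes are reduced by a recursion to their first case. What remains is small enough that the braid operators can be verified in every type by means of one product formula.

The new step is a gluing property of $\UU$, Proposition \ref{prop:glue}. To map $\UU$ to an algebra with an action of the double affine braid group, it suffices to give four compatible equivariant maps from $\U$: one vertical and three horizontal. We prove this by adjoining the one degree shift that the group lacks. The duality permutes the four maps up to known anti-involutions of $\U$, and the theorem follows. The use of several copies of the affine node is suggested by the presentations of Ion and Sahi \cite{IS20}.

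We do not treat $\g=\mathfrak{sl}_2$, twisted affine types, or non-split pairs. We make no claim that the group actions are faithful.

\subsection{Organization}
Section \ref{sec:prel} recalls braid groups and affine $\imath$quantum groups. Section \ref{sec:main} states the main theorems and deduces the Miki automorphism from two facts. The first, the braid group action, is verified in Section \ref{sec:braid}. The second, the gluing property, is verified in Section \ref{sec:glue}.

\section{Preliminaries}\label{sec:prel}

\subsection{Affine braid groups}
Let $\g$ have rank $n\ge2$ and set of nodes $\I_0$. Let $(c_{ij})_{i,j\in\I}$, with $\I=\I_0\cup\{0\}$, be the untwisted affine Cartan matrix, with symmetrizers $d_i$. We write $i\sim j$ if $c_{ij}<0$. Since $n\geq2$, any two nodes span a diagram of finite type.

Let $Q$ be the root lattice of $\g$, let $\theta$ be the highest root, and put $\delta=\alpha_0+\theta=\sum_{i\in\I}a_i\alpha_i$. Let $P$ be the coweight lattice, with basis $\omega_i$ $(i\in\I_0)$. For $\lambda\in P$ put $\langle\lambda,\delta\rangle=0$ and $\lambda_i=\langle\lambda,\alpha_i\rangle$. This identifies $P$ with $\{\mu\in\Z^\I\mid\sum a_i\mu_i=0\}$. Then $\alpha_i^\vee=(c_{ij})_{j\in\I}$ and $\alpha_0^\vee=-\theta^\vee$. We set $s_i\mu=\mu-\mu_i\alpha_i^\vee$ for all $\mu\in\Z^\I$.

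The extended affine Weyl group is $W_0\ltimes P=\Omega\ltimes W$, where $\lambda\in P$ acts on $Q\oplus\Z\delta$ by $\alpha\mapsto\alpha-\langle\lambda,\alpha\rangle\delta$. Its braid group $\Br$ is generated by $T_i$ $(i\in\I)$ and the group $\Omega$ of diagram automorphisms.

We recall some facts from \cite[Chapters 2 and 3]{Mac03}. The group $\Br$ contains a copy $\{Y_\lambda\}$ of $P$, with $Y_\lambda=T_\lambda$ for dominant $\lambda$. It is presented by this lattice and the $T_i$ $(i\in\I_0)$, subject to the braid relations and
\begin{equation}\label{eq:Bern}
T_iY_\lambda=Y_\lambda T_i\ \text{ if }\lambda_i=0,\qquad
T_i^{-1}Y_\lambda T_i^{-1}=Y_{s_i\lambda}\ \text{ if }\lambda_i=1.
\end{equation}
The nontrivial elements $\pi_r\in\Omega$ are indexed by the $r\in\I_0$ with $a_r=1$, and $\pi_r(0)=r$. We have
\begin{equation}\label{eq:Y}
Y_{\theta^\vee}=T_0T_{s_\theta},\qquad Y_{\omega_r}=\pi_rT_{u_r}.
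\end{equation}
Here $u_r\in W_0$ has inversion set $\{\alpha>0\mid\langle\omega_r,\alpha\rangle=1\}$, and $\pi_r$ acts on $P$ as $u_r^{-1}$.

The two presentations of $\Br$ give two involutive automorphisms:
\[
\sigma^\sharp:\ T_i\mapsto T_i^{-1}\ (i\in\I),\ \ \pi\mapsto\pi;\qquad
\Psi^\sharp:\ T_i\mapsto T_i^{-1}\ (i\in\I_0),\ \ Y_\lambda\mapsto Y_{-\lambda}.
\]

\subsection{Double affine braid groups}
Let $\BB$ be the group generated by $\Br$ and a second copy $\{X_\lambda\}$ of $P$. The relations are $\pi X_\lambda\pi^{-1}=X_{\pi\lambda}$ for $\pi\in\Omega$, and \eqref{eq:Bern} with $X$ in place of $Y$ for all $i\in\I$. This is the extended double affine braid group of \cite[\S3.4, case (1.4.2)]{Mac03} modulo its central parameter. Our $X_\lambda$ is the element $X^{-\lambda}$ there.

\begin{proposition}[{Cherednik; see \cite[\S3.2]{Ch05}, \cite[\S3.5]{Mac03}}]
The group $\BB$ has automorphisms $\du$ and $\tau$ such that, for $i\in\I_0$ and $\lambda\in P$,
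\begin{gather*}
\du(T_i)=T_i^{-1},\qquad \du(X_\lambda)=Y_{-\lambda},\qquad \du(Y_\lambda)=X_{-\lambda},\\
\tau(T_i)=T_i,\quad \tau(X_\lambda)=X_\lambda,\quad
\tau(T_0)=T_0^{-1}X_{\theta^\vee}^{-1},\quad \tau(\pi_r)=X_{\omega_r}\pi_r.
\end{gather*}
\end{proposition}

In the notation of \cite{Ch05} these are $\varepsilon$ and $\tau_+^{-1}$. From now on a numerical subscript on $X$ refers to a node. Let $\G=\BB\rtimes\langle X_0\rangle$, where $X_0$ has infinite order and $X_0^{-1}gX_0=\tau(g)$. Put $X_i=X_{\omega_i}X_0^{a_i}$ for $i\in\I_0$, and $X_\mu=\prod_{i\in\I}X_i^{\mu_i}$ for $\mu\in\Z^\I$.

\begin{lemma}\label{lem:G}
The group $\G$ is presented by $\Br$ and commuting elements $X_i$ $(i\in\I)$, subject to
\begin{equation}\label{eq:G}
\pi X_i\pi^{-1}=X_{\pi i},\qquad T_iX_j=X_jT_i\ \ (j\ne i),\qquad
T_i^{-1}X_iT_i^{-1}=X_iX_{\alpha_i^\vee}^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
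The relations \eqref{eq:G} imply those of $\BB$ and the formulas for $\tau$.

Conversely, we check \eqref{eq:G} in $\G$. For $i\neq0$ the element $X_0$ commutes with $T_i$, so the relations involving $T_i$ reduce to those of $\BB$. The last relation for $i=0$ is the formula for $\tau(T_0)$. The formula for $\tau(\pi_r)$ gives $\pi_rX_0\pi_r^{-1}=X_r$, and the first relation follows.

Finally, choose $\lambda\in P$ with $\lambda_0=-1$. Then $T_0^{-1}X_{s_0\lambda}T_0^{-1}=X_\lambda$, that is, $X_\lambda T_0X_\lambda^{-1}=\tau(T_0)$. Hence $T_0$ commutes with $X_0X_\lambda$. It also commutes with $X_\nu$ for $\nu\in P$ with $\nu_0=0$. These elements generate the same group as the $X_j$, $j\ne0$.
\end{proof}

Let $e_0:\Br\to\BB$ be the natural map and put $e_k=\tau^ke_0$. Define $e_\infty:\Br\to\BB$ by $T_i\mapsto T_i$ $(i\in\I_0)$ and $Y_\lambda\mapsto X_\lambda$.

\begin{lemma}\label{lem:four}
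We have
\[
\du e_\infty=e_0\Psi^\sharp,\qquad \du e_0=e_\infty\Psi^\sharp,\qquad
\du e_1=e_1\Psi^\sharp,\qquad \du e_{-1}=e_{-1}\sigma^\sharp.
\]
\end{lemma}

\begin{proof}
The first two identities are the definition of $\du$. The last two are clear on $T_i$ for $i\in\I_0$. By \eqref{eq:Y},
\begin{gather*}
e_1(Y_{\theta^\vee})=T_{s_\theta}Y_{\theta^\vee}^{-1}X_{\theta^\vee}^{-1}T_{s_\theta},\qquad
e_1(Y_{\omega_r})=X_{\omega_r}Y_{\omega_r},\\
e_{-1}(T_0)=X_{\theta^\vee}^{-1}T_{s_\theta}Y_{\theta^\vee}^{-1}.
\end{gather*}
Since $\du(T_w)=T_{w^{-1}}^{-1}$ for $w\in W_0$, the map $\du$ inverts each of these three elements. This proves the third identity, and the fourth on $T_0$.

It remains to show that $\du$ fixes $e_{-1}(\pi_r)=X_{\omega_r}^{-1}\pi_r=X_{\omega_r}^{-1}Y_{\omega_r}T_u^{-1}$, where $u=u_r$. Every inversion of $u$ pairs to $1$ with $\omega_r$. Applying \eqref{eq:Bern} along a reduced word therefore gives $T_uX_{\omega_r}^{-1}T_{u^{-1}}=X_{u\omega_r}^{-1}$. Hence
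\[
\du e_{-1}(\pi_r)=Y_{\omega_r}X_{\omega_r}^{-1}T_{u^{-1}}=\pi_rX_{u\omega_r}^{-1}=X_{\omega_r}^{-1}\pi_r.\qedhere
\]
\end{proof}

The group $\G$ acts on the lattice $\Lambda=Q\oplus\Z\delta\oplus\Z\delta'$. It fixes $\delta'$, the subgroup $\Br$ acts through the extended affine Weyl group, and $X_i(\alpha_j)=\alpha_j-\delta_{ij}\delta'$.

\subsection{Split affine $\imath$quantum groups}
We work over $\Q(v)$. Put $v_i=v^{d_i}$, $[m]_i=(v_i^m-v_i^{-m})/(v_i-v_i^{-1})$ and $[x,y]_a=xy-ayx$.

Fix a node $i$, an element $x$ and a central element $\kappa$ of some algebra. Let $L$ and $R$ be left and right multiplication by $x$, and put
\begin{gather*}
q_s=L^2-(v_i^s+v_i^{-s})LR+R^2+v_i^{-1}[s]_i^2\kappa,\\
p_0=L-R,\qquad p_1=q_1,\qquad p_2=p_0q_2,\qquad p_3=q_1q_3.
\end{gather*}
For $j\neq i$ write $S_{ij}(x,y,\kappa)=p_{-c_{ij}}(y)$.

The algebra $\U$ is generated by $B_i$ and invertible central elements $\K_i$ $(i\in\I)$, subject to the Serre relations $S_{ij}(B_i,B_j,\K_i)=0$ for $i\ne j$. This is the presentation of \cite[\S2.3]{Z22} in factored form. We write $\K_\gamma=\prod\K_i^{m_i}$ for $\gamma=\sum m_i\alpha_i$. Let $\sigma$ be the anti-involution of $\U$ fixing all $B_i$ and $\K_i$.

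Taking $x=B_i$ and $\kappa=\K_i$, define the operators
\begin{gather*}
t_0=1,\qquad t_1=R-v_iL,\qquad t_2=[2]_i^{-1}(R-L)(R-v_i^2L)+\K_i,\\
t_3=([2]_i[3]_i)^{-1}(R-v_i^3L)\,p_1+\K_it_1.
\end{gather*}

\begin{theorem}[{\cite{LW22,Z23}; see \cite[\S2.3]{Z22}}]\label{thm:oldbraid}
The group $\Br$ acts on $\U$, with $\Omega$ permuting the indices and
\[
T_i(\K_\gamma)=\K_{s_i\gamma},\qquad T_i(B_i)=B_i\K_i^{-1},\qquad
T_i(B_j)=t_{-c_{ij}}(B_j)\quad(j\ne i).
\]
Moreover $\sigma g\sigma=\sigma^\sharp(g)$ for $g\in\Br$, and $Y_{\omega_j}(B_i)=B_i$ for distinct $i,j\in\I_0$.
\end{theorem}

\subsection{The reduced Drinfeld type presentation}
Fix a sign $\ep=\pm1$. Put $\ep_{ii}=1$ and $\ep_{ij}=\ep$ for $i\ne j$.

\begin{definition}\label{def:Dr}
For $J\subseteq\I$, let $\mathbf D_\ep(J)$ be the algebra generated by $B_{i,k}$, $H_{i,m}$ $(i\in J$, $k\in\Z$, $m\ge1)$ and invertible central elements $\K_i$ $(i\in J)$ and $C$, subject to
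\begin{gather}
[H_{i,m},H_{j,m'}]=0,\label{R1}\\
[H_{i,m},B_{j,l}]=\ep_{ij}^m\,\frac{[mc_{ij}]_i}{m}\,(B_{j,l+m}-B_{j,l-m}C^m),\label{R2}\\
[B_{i,k},B_{j,l+1}]_{v_i^{-c_{ij}}}+\ep\,[B_{j,l},B_{i,k+1}]_{v_i^{-c_{ij}}}=0\qquad(i\sim j),\label{R3}\\
N_i(z,w)=\frac{v_i^{-2}\K_i\bDel(zw)}{v_i-v_i^{-1}}\big((v_i^2z-w)\bTH_i(w)+(v_i^2w-z)\bTH_i(z)\big),\label{R4}\\
S_{ij}(B_{i,k},B_{j,l},\K_iC^k)=0\qquad(i\ne j).\label{R5}
\end{gather}
Here $\bB_i(z)=\sum_kB_{i,k}z^k$, $\bDel(z)=\sum_{k\in\Z}C^kz^k$, and
\begin{gather*}
\bTH_i(z)=\exp\Big((v_i-v_i^{-1})\sum_{m\geq1}H_{i,m}z^m\Big),\\
N_i(z,w)=(v_i^2z-w)\bB_i(z)\bB_i(w)+(v_i^2w-z)\bB_i(w)\bB_i(z).
\end{gather*}
\end{definition}

The usual convention is $\ep=1$. If $J$ is bipartite, the two signs give isomorphic algebras: multiply $B_{i,k}$ by $(-1)^k$ and $H_{i,m}$ by $(-1)^m$ for all $i$ of one color.

Relation \eqref{R4} expresses the coefficients of $\bTH_i(z)$ recursively through $1$ and the coefficients of $N_i$. So the images of the $H_{i,m}$ under a homomorphism are determined by those of the other generators. In particular,
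\begin{equation}\label{eq:H1}
\begin{gathered}
H_{i,1}\K_iC^k=-[B_{i,k+1},B_{i,k}]_{v_i^2},\\
[H_{i,1},B_{i,k}]=[2]_i(B_{i,k+1}-B_{i,k-1}C).
\end{gathered}
\end{equation}
Thus each $B_{i,l}$ is a universal polynomial in $\K_i^{\pm1}$, $C^{\pm1}$ and any two consecutive elements $B_{i,k},B_{i,k+1}$.

\begin{theorem}[{\cite{LW21}, \cite[Theorem 3.2]{Z22}}]\label{thm:Dr}
Choose $o:\I_0\to\{\pm1\}$ with $o(i)o(j)=-\ep$ for $i\sim j$. There is an isomorphism $\mathbf D_\ep(\I_0)\to\U$ given by
\[
B_{i,k}\mapsto o(i)^kY_{\omega_i}^{-k}(B_i),\qquad \K_i\mapsto\K_i,\qquad C\mapsto\K_\delta.
\]
\end{theorem}

The references treat $\ep=1$, and the case $\ep=-1$ follows by the rescaling above. For $\ep=-1$ we always take $o=1$. We use the theorem to regard $B_{i,k}$ $(i\in\I_0)$ and $C$ as elements of $\U$.

As observed in \cite[\S3.1]{Z22}, the relations are preserved by the anti-involution
\begin{equation}\label{eq:Psi}
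\Psi:\ B_{i,k}\mapsto B_{i,-k},\quad H_{i,m}\mapsto C^{-m}H_{i,m},\quad \K_i\mapsto\K_i,\quad C\mapsto C^{-1}.
\end{equation}

\begin{lemma}\label{lem:T}
For distinct $i,j\in\I_0$, we have in $\U$
\begin{equation}\label{eq:T}
\begin{gathered}
T_i(B_{i,0})=B_{i,0}\K_i^{-1},\qquad T_i(B_{i,1})=B_{i,-1}C\K_i^{-1},\\
T_i(B_{j,k})=t_{-c_{ij}}(B_{j,k}).
\end{gathered}
\end{equation}
Moreover $\Psi g\Psi=\Psi^\sharp(g)$ for $g\in\Br$.
\end{lemma}

\begin{proof}
The last formula in \eqref{eq:T} holds because $Y_{\omega_j}$ commutes with $T_i$ and fixes $B_i$ and $\K_i$. The second follows by applying $T_iY_{\omega_i}^{-1}=Y_{\omega_i}\prod_{j\ne i}Y_{\omega_j}^{c_{ij}}\,T_i^{-1}$ to $B_i$.

Clearly $\Psi Y_\lambda\Psi=Y_{-\lambda}$. By \eqref{eq:T} and Theorem \ref{thm:oldbraid}, the maps $\Psi T_i\Psi$ and $T_i^{-1}$ agree on the $\K_\gamma$, on $B_{i,0}$ and $B_{i,-1}$, and on all $B_{j,k}$ with $j\neq i$. These elements generate $\U$.
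\end{proof}

\section{Symmetries of $\imath$quantum toroidal algebras}\label{sec:main}

\subsection{The braid group action}

\begin{definition}
The split $\imath$quantum toroidal algebra of $\g$ is $\UU_\ep=\mathbf D_\ep(\I)$.
\end{definition}

Each defining relation involves at most two nodes, and these span a diagram of finite type. So by Theorem \ref{thm:Dr}, imposing Serre relations with unequal indices, as in \cite{LW21,Z22}, would give the same algebra. We define $\K_\gamma$ for $\gamma\in\Lambda$ by setting $\K_{\delta'}=C$.

Theorem \ref{thm:Dr} gives the \emph{vertical} homomorphism $\vv:\U\to\UU_\ep$. For $k\in\Z$, relation \eqref{R5} gives a \emph{horizontal} homomorphism $\hh_k:\U\to\UU_\ep$, with
\[
\hh_k(B_i)=B_{i,0},\quad \hh_k(\K_i)=\K_i\quad(i\in\I_0),\qquad
\hh_k(B_0)=B_{0,k},\quad \hh_k(\K_0)=\K_0C^k.
\]
We write $\hh=\hh_0$. By \eqref{eq:H1}, each of the triples $(\vv,\hh_0,\hh_1)$ and $(\vv,\hh_0,\hh_{-1})$ has images that generate $\UU_\ep$.

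The following symmetries of $\UU_\ep$ are visible from the relations. The group $\Omega$ permutes the nodes. The degree shift $X_i$ is given by
\[
X_i(B_{j,k})=B_{j,k-\delta_{ij}},\qquad X_i(\K_\gamma)=\K_{X_i\gamma}.
\]
The sign automorphism $\vs_i$ multiplies every $B_{i,k}$ by $-\ep$ and fixes the other generators. Finally, \eqref{eq:Psi} for all $i\in\I$ defines an anti-involution $\ddot\Psi$. We have
\begin{equation}\label{eq:easy}
X_0\vv=\vv,\qquad X_0\hh_k=\hh_{k-1},\qquad \ddot\Psi\vv=\vv\Psi,\qquad \ddot\Psi\hh_k=\hh_{-k}\sigma.
\end{equation}

\begin{theorem}\label{thm:braid}
For each $i\in\I$ there is a unique automorphism $T_i$ of $\UU_\ep$ satisfying $T_i(\K_\gamma)=\K_{s_i\gamma}$, and \eqref{eq:T} for all $j\in\I\setminus\{i\}$. These automorphisms and $\Omega$ define an action of $\Br$, and
\begin{equation}\label{eq:signedBern}
\begin{gathered}
\pi X_i\pi^{-1}=X_{\pi i},\qquad T_iX_j=X_jT_i\quad(j\ne i),\\
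T_i^{-1}X_iT_i^{-1}=X_i^{-1}\prod_{j\ne i}(\vs_jX_j)^{-c_{ij}}.
\end{gathered}
\end{equation}
In particular, $\G$ acts on $\UU_{-1}$. For this action,
\begin{equation}\label{eq:equiv}
\vv\, g=e_\infty(g)\,\vv,\qquad \hh_k\,g=e_k(g)\,\hh_k\qquad(g\in\Br,\ k\in\Z).
\end{equation}
\end{theorem}

\begin{proof}
The existence of $T_i$, the braid relations and \eqref{eq:signedBern} are verified in Section \ref{sec:braid}. For $\ep=-1$ we have $\vs_j=1$, so Lemma \ref{lem:G} applies. The equivariance of $\hh_0$ follows from Theorem \ref{thm:oldbraid}, and that of $\hh_k=X_0^{-k}\hh_0$ follows by conjugation. The equivariance of $\vv$ follows from Lemma \ref{lem:T} and Theorem \ref{thm:Dr}.
\end{proof}

\subsection{The Miki automorphism}
In this subsection $\UU=\UU_{-1}$. The following gluing property is verified in Section \ref{sec:glue}.

\begin{proposition}\label{prop:glue}
Let $\BB$ act by automorphisms on a $\Q(v)$-algebra $A$. Let $\gamma\mapsto K_\gamma$ be a $\BB$-equivariant homomorphism from $\Lambda$ to the group of central units of $A$. Suppose that $f_\infty,f_{-1},f_0,f_1:\U\to A$ are homomorphisms with the following properties.
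\begin{enumerate}
\item We have $f_\bullet\, g=e_\bullet(g)f_\bullet$ for all $g\in\Br$ and $\bullet\in\{\infty,-1,0,1\}$.
\item For $i\in\I_0$, the element $b_i=f_\bullet(B_i)$ does not depend on $\bullet$, and $f_\bullet(\K_i)=K_{\alpha_i}$.
\item We have $f_\infty(\K_\delta)=K_{\delta'}$, and $f_k(\K_\delta)=K_{\delta+k\delta'}$ for $|k|\leq1$.
\end{enumerate}
Then there is a homomorphism $\varphi:\UU\to A$ with $\varphi\vv=f_\infty$ and $\varphi\hh_k=f_k$ for $|k|\le1$. It commutes with $X_\lambda$ for all $\lambda\in P$.
\end{proposition}

\begin{theorem}\label{thm:psi}
There is a unique anti-involution $\psi$ of $\UU$ such that
\begin{equation}\label{eq:psi}
\psi\vv=\hh_0\Psi,\qquad \psi\hh_0=\vv\Psi,\qquad \psi\hh_1=\hh_1\Psi,\qquad \psi\hh_{-1}=\hh_{-1}\sigma.
\end{equation}
It satisfies $\psi g\psi=\du(g)$ for all $g\in\BB$.
\end{theorem}

\begin{proof}
Let $A$ be the opposite algebra of $\UU$, and let $g\in\BB$ act on $A$ as $\du(g)$. Let $\gamma\mapsto\bar\gamma$ be the involution of $\Lambda$ which fixes $Q$ and exchanges $\delta$ with $-\delta'$. It commutes with $W_0$ and conjugates $X_\lambda$ to $Y_{-\lambda}$. Hence $K_\gamma=\K_{\bar\gamma}$ is equivariant.

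Take for $f_\infty,f_0,f_1,f_{-1}$ the four right-hand sides of \eqref{eq:psi}, in that order. They are homomorphisms to $A$. Condition (1) of Proposition \ref{prop:glue} follows from \eqref{eq:equiv}, Lemma \ref{lem:four}, and the identities $\Psi g\Psi=\Psi^\sharp(g)$ and $\sigma g\sigma=\sigma^\sharp(g)$. Condition (2) is clear. For (3), the four maps send $\K_\delta$ to
\[
\K_{-\delta},\qquad \K_{-\delta'},\qquad \K_{-\delta-\delta'},\qquad \K_{\delta-\delta'},
\]
as required. We obtain an anti-homomorphism $\psi$ satisfying \eqref{eq:psi} and $\psi X_\lambda=Y_{-\lambda}\psi$.

By \eqref{eq:psi}, $\psi^2$ is the identity on the images of $\vv,\hh_0,\hh_1$. So $\psi^2=1$, and uniqueness follows in the same way. Checking on the same images gives $\psi T_i\psi=T_i^{-1}$ for $i\in\I_0$. These $T_i$ together with the $X_\lambda$ and $Y_\lambda$ generate $\BB$.
\end{proof}

\begin{corollary}\label{cor:Miki}
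Put $\Phi=\psi\ddot\Psi$, and let $\zeta=\Psi\sigma$, an automorphism of $\U$. Then $\Phi$ is an automorphism of $\UU$, and
\begin{equation}\label{eq:Phi}
\Phi\vv=\hh_0,\qquad \Phi\hh_0=\vv\zeta,\qquad \Phi\hh_1=\hh_{-1},\qquad \Phi\hh_{-1}=\hh_1\zeta.
\end{equation}
The automorphisms $\mathsf a=X_0$ and $\mathsf b=\psi X_0^{-1}\psi$ satisfy
\[
\mathsf{aba}=\Phi=\mathsf{bab}.
\]
They fix $B_{i,0}$ and $\K_i$ for $i\in\I_0$, and they act on the remaining central generators by
\[
\mathsf a:(\K_\delta,C)\mapsto(\K_\delta C^{-1},C),\qquad
\mathsf b:(\K_\delta,C)\mapsto(\K_\delta,\K_\delta C).
\]
\end{corollary}

\begin{proof}
Equations \eqref{eq:easy} and \eqref{eq:psi} give \eqref{eq:Phi}, as well as
\[
\mathsf b\vv=\hh_1,\qquad \mathsf b\hh_0=\hh_0,\qquad \mathsf b\hh_{-1}=\vv\zeta.
\]
Therefore composition with $\mathsf{aba}$ sends the triple $(\vv,\hh_0,\hh_1)$ to $(\hh_0,\vv\zeta,\hh_{-1})$. Likewise $\mathsf{bab}$ sends $(\vv,\hh_0,\hh_{-1})$ to $(\hh_0,\vv\zeta,\hh_1\zeta)$. In each case the result agrees with \eqref{eq:Phi}, and the triple generates $\UU$. The remaining assertions are read off from the same formulas.
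\end{proof}

\begin{remark}
It follows that $\hh$ and $\vv$ have the same kernel. The elements $\Phi(B_{i,k})$ and $\Phi(H_{i,m})$, for $i\in\I$, form a second system of current generators of $\UU$. In particular, the $n$ commuting Cartan currents of the horizontal subalgebra extend to $n+1$ commuting currents in $\UU$.
\end{remark}

\subsection{The usual signs}
If $\I$ is bipartite, then $\UU_1\cong\UU_{-1}$ by a rescaling which is trivial at the node $0$. This isomorphism respects $X_0$ and the $\hh_k$. It also respects $\vv$ for one of the two choices of $o$. The other choice changes $\vv$ by the automorphism $B_{i,k}\mapsto(-1)^kB_{i,k}$ of $\UU_1$, which fixes $\hh$. So the theorem in the introduction holds for $\UU_1$ in these types.

The only diagrams left are the odd cycles. We treat all of type A at once, by twisting the braid operators.

Let $\g=\mathfrak{sl}_N$ with $N\ge3$, let $\I=\Z/N$, and take $\ep=1$ and $o(i)=(-1)^{N-i}$. For $\mu\in\Z^\I$, let $\vs_\mu$ be the automorphism of $\U$, respectively $\UU_1$, which multiplies $B_j$, respectively $B_{j,k}$, by $(-1)^{\mu_j}$ and fixes the $\K_\gamma$. Then $T_i\vs_\mu=\vs_{s_i\mu}T_i$, and $\vs_\mu$ commutes with the $X_j$. If $\mu\in P$, then $\vs_\mu$ also commutes with the $Y_\lambda$ and with $\vv$.

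Define $\eta_i\in P$ by $\langle\eta_i,\alpha_j\rangle=\delta_{ij}-\delta_{i-1,j}$. Then $\alpha_i^\vee=\eta_i-\eta_{i+1}$ and $\omega_i=\eta_1+\dots+\eta_i$. The reflection $s_i$ exchanges $\eta_i$ with $\eta_{i+1}$ and fixes the other $\eta_j$. With $\rho=(1,\dots,1)\in\Z^\I$ and $\rho_0=\sum_{i\in\I_0}\omega_i$, put
\[
T_i'=T_i\vs_{\eta_i},\qquad \sigma'=\sigma\vs_\rho,\qquad \Psi'=\Psi\vs_{\rho_0},\qquad \ddot\Psi'=\ddot\Psi\vs_\rho.
\]

\begin{theorem}\label{thm:A}
The operators $T_i'$, $X_i$ and $\Omega$ define an action of $\G$ on $\UU_1$. Equation \eqref{eq:equiv}, Theorem \ref{thm:psi} and Corollary \ref{cor:Miki} hold for $\UU_1$, with $T_i,\sigma,\Psi,\ddot\Psi$ replaced by their primed versions.
\end{theorem}

\begin{proof}
We have
\[
T_i'T_{i+1}'T_i'=T_iT_{i+1}T_i\,\vs_{\eta_{i+1}}=T_{i+1}'T_i'T_{i+1}'.
\]
Operators at non-adjacent nodes commute, and $\Omega$ rotates the $T_i'$. So $\Br$ acts on both $\U$ and $\UU_1$, and $\hh_0$ is equivariant.

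The signs in \eqref{eq:signedBern} multiply to $\vs_{\alpha_i^\vee}=\vs_{\eta_i}\vs_{\eta_{i+1}}$. Since
\[
T_i'^{-1}X_iT_i'^{-1}=\vs_{\eta_i}\,T_i^{-1}X_iT_i^{-1}\,\vs_{\eta_{i+1}},
\]
the relations \eqref{eq:G} hold for the $T_i'$.

For $u\in W_0$ we have $T'_u=T_u\vs_\mu$, where $\mu$ is the sum of $\eta_a$ over the inversions $\eta_a-\eta_b$ of $u$. The inversions of $u_i$ are those with $a\le i<b$. By \eqref{eq:Y}, it follows that $Y'_{\omega_i}=Y_{\omega_i}\vs_{\omega_i}^{N-i}$. By our choice of $o$, this operator sends $B_{j,k}\in\U$ to $B_{j,k-\delta_{ij}}$. Hence \eqref{eq:equiv} holds for the twisted actions.

Next, $\rho-s_i\rho=\alpha_i^\vee$ gives
\[
\sigma'T_i'\sigma'=T_i^{-1}\vs_{\alpha_i^\vee+\eta_i}=T_i^{-1}\vs_{\eta_{i+1}}=T_i'^{-1}.
\]
In the same way $\Psi'T_i'\Psi'=T_i'^{-1}$ for $i\in\I_0$. Also $\sigma'$ commutes with $\Omega$, and $\Psi'$ inverts the $Y'_{\omega_i}$. Both $\sigma'$ and $\Psi'$ send $B_i$ to $-B_i$ for $i\in\I_0$, and \eqref{eq:easy} holds for the primed maps.

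When $\Omega\ne1$, the proof of Proposition \ref{prop:glue} uses the action of $\Br$ on $\U$ only through the formulas $\pi(B_i)=B_{\pi i}$ and $Y_{\omega_i}(B_{j,k})=B_{j,k-\delta_{ij}}$. These hold for the twisted action, so the proposition holds for $\UU_1$. The proofs of Theorem \ref{thm:psi} and Corollary \ref{cor:Miki} use only this proposition, Lemma \ref{lem:four}, and the identities just checked.
\end{proof}

\section{Verification of the braid group action}\label{sec:braid}

In this section $\ep$ is arbitrary. We complete the proof of Theorem \ref{thm:braid}.

\subsection{Removing relations}
By the \emph{one-node relations} at $i$ we mean \eqref{R4}, together with \eqref{R1} and \eqref{R2} for $j=i$. In view of \eqref{eq:H1}, the case $m=1$ of \eqref{R2} for $i\ne j$ reads
\begin{equation}\label{R6}
-\big[[B_{i,1},B_{i,0}]_{v_i^2},B_{j,l}\big]=\ep\,[c_{ij}]_i\,\K_i\,(B_{j,l+1}-B_{j,l-1}C).
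\end{equation}
The next lemma is extracted from \cite[\S4]{Z22} and \cite[\S4.5]{LW21}. We include a proof because we need it outside $\U$.

\begin{lemma}\label{lem:red}
The algebra $\UU_\ep$ is presented by the one-node relations, \eqref{R3}, \eqref{R5}, and \eqref{R6} for the pairs with $c_{ij}\le-2$.
\end{lemma}

\begin{proof}
Fix $i\ne j$ and put $c=c_{ij}$. We derive \eqref{R1} and \eqref{R2} for this pair. If $c=0$, they follow from \eqref{R5}, since the $H_{i,m}$ are polynomials in the $B_{i,k}$. Assume $c<0$. After rescaling at the node $j$, we may take $\ep=1$.

If $c=-1$, we first derive \eqref{R6}. Expanding the brackets and then applying \eqref{R3}, its left-hand side equals
\begin{align*}
&-\big[B_{i,1},[B_{i,0},B_{j,l}]_{v_i}\big]_{v_i}+v_i^2\big[B_{i,0},[B_{i,1},B_{j,l}]_{v_i^{-1}}\big]_{v_i^{-1}}\\
&\qquad=-v_i\big[[B_{j,l-1},B_{i,1}]_{v_i},B_{i,1}\big]_{v_i^{-1}}+v_i\big[B_{i,0},[B_{i,0},B_{j,l+1}]_{v_i}\big]_{v_i^{-1}}.
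\end{align*}
By \eqref{R5} this is $\K_i(B_{j,l-1}C-B_{j,l+1})$. So \eqref{R6} holds in all cases.

Exponentiating \eqref{R2} shows that it is equivalent to the vanishing of
\begin{align*}
E(z)={}&(1-v_i^czu^{-1})(1-v_i^{-c}zuC)\,\bTH_i(z)\bB_j(u)\\
&-(1-v_i^{-c}zu^{-1})(1-v_i^czuC)\,\bB_j(u)\bTH_i(z).
\end{align*}
This is a power series in $z$ with no constant term. Its linear term vanishes by \eqref{R6}. Applying \eqref{R3} twice gives
\[
(v_i^cz-u)(v_i^cw-u)\,N_i(z,w)\bB_j(u)=(z-v_i^cu)(w-v_i^cu)\,\bB_j(u)N_i(z,w).
\]
Substitute \eqref{R4}, and use that $zwC=1$ in the presence of $\bDel(zw)$. We obtain
\[
F(z)+F(C^{-1}z^{-1})=0,\qquad\text{where}\quad F(z)=(v_i^2C^{-1}z^{-2}-1)E(z).
\]
As $F(z)$ is a power series, it vanishes. Hence $E(z)=0$, which proves \eqref{R2}.

By \eqref{R2}, commuting $H_{i,m}$ with $N_j(z,w)$ multiplies the latter by a scalar multiple of $z^{-m}-C^mz^m+w^{-m}-C^mw^m$. This factor annihilates $\bDel(zw)$. So $H_{i,m}$ commutes with $N_j(z,w)$, and therefore with $\bTH_j(z)$. This proves \eqref{R1}.
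\end{proof}

\subsection{Existence of $T_i$}
Fix $i\in\I$. The operators $p_c$ and $t_c$ now refer to $x=B_{i,0}$ and $\kappa=\K_i$.

\begin{lemma}\label{lem:Leib}
If $p_1(y)=p_1(y')=0$, then $t_1(y)\,t_1(y')=t_2(yy')$. If $y$ commutes with $B_{i,0}$, then $t_2(y)=\K_iy$.
\end{lemma}

\begin{proof}
Put $D_a=R-v_i^aL$. Then $D_{a+b}(yy')=yD_b(y')+v_i^bD_a(y)y'$. The hypothesis says that $D_{-1}D_1$ acts on $y$ and $y'$ as $-v_i^{-1}\K_i$. Therefore
\begin{align*}
D_0D_2(yy')&=D_0\big(yD_1(y')\big)+v_iD_0\big(D_1(y)y'\big)\\
&=[2]_i\big(D_1(y)D_1(y')-\K_iyy'\big).
\end{align*}
This is the first assertion. The second follows from $D_0D_2=D_2D_0$.
\end{proof}

Define $T_i$ on the $\K_\gamma$, on $B_{i,0}$ and $B_{i,1}$, and on the $B_{j,k}$ with $j\neq i$, as in Theorem \ref{thm:braid}. Extend it to the other generators by the universal formulas coming from \eqref{eq:H1} and \eqref{R4}. We check the relations listed in Lemma \ref{lem:red}, in four cases.

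\smallskip
(1) \emph{Relations supported on $J=\{i,j\}$ with $j\sim i$.} Let $\U_J$ be the affine $\imath$quantum group of the finite type diagram $J$, with parameters $v_i,v_j$. Theorem \ref{thm:Dr} gives a homomorphism $\iota_J:\U_J\to\UU_\ep$. By Lemma \ref{lem:T}, the proposed images of the generators at $i$ and $j$ are their images under the homomorphism $\iota_JT_i$. So all relations supported on $J$ are preserved. This includes the one-node relations at $i$ and at its neighbors.

\smallskip
(2) \emph{Relations supported on $\{i,j\}$ with $c_{ij}=0$.} The generators at $j$ are fixed. The images of the generators at $i$ are polynomials in the generators at $i$, so they commute with those at $j$.

\smallskip
(3) \emph{Relation \eqref{R5} for nodes $j,l\neq i$.} The shifts $X_j$ and $X_l$ fix $B_{i,0}$ and $\K_i$. Hence the proposed image of $S_{jl}(B_{j,k},B_{l,k'},\K_jC^k)$ is
\[
X_j^{-k}X_l^{-k'}\,\hh\,T_i\big(S_{jl}(B_j,B_l,\K_j)\big)=0.
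\]

(4) \emph{Relations \eqref{R3} and \eqref{R6} for adjacent nodes $j,l\ne i$.} If neither node is adjacent to $i$, these relations are unchanged.

Suppose that both are adjacent to $i$. Then the diagram is $A_2^{(1)}$, and only \eqref{R3} occurs. By Lemma \ref{lem:Leib}, the image of \eqref{R3} is obtained by applying $t_2$ to it, so it holds.

Suppose finally that $j\sim i$ and $c_{il}=0$. The generators at $l$ are fixed and commute with $B_{i,0}$. Relation \eqref{R3}, and relation \eqref{R6} for the ordered pair $(l,j)$, are linear in the $B_{j,k}$. Their images are obtained by applying $t_{-c_{ij}}$ to them, so they hold.

There remains \eqref{R6} for the ordered pair $(j,l)$ with $c_{jl}\le-2$. Then $\alpha_j$ is short. As there are only two root lengths, $c_{ij}=-1$, and so $T_i(\K_j)=\K_j\K_i$. By the first part of Lemma \ref{lem:Leib}, the image of the left-hand side is obtained by applying $t_2$ to it. By the second part, the same is true of the right-hand side. So this relation is preserved as well.

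\smallskip
Thus $T_i$ is an endomorphism of $\UU_\ep$. Its inverse is $\ddot\Psi T_i\ddot\Psi$. Indeed, this holds on each $\iota_J(\U_J)$ in (1) by Lemma \ref{lem:T}, and both maps fix the generators at all other nodes.

\subsection{Relations among the operators}
The relations involving $\Omega$ are clear from the formulas, as is $T_iX_j=X_jT_i$ for $j\ne i$. All the required relations hold on the $\K_\gamma$, since $\G$ acts on $\Lambda$.

Consider the braid relation between $T_i$ and $T_j$. For $l\notin\{i,j\}$, both sides commute with $X_l$. They agree on $B_{l,0}=\hh(B_l)$ by Theorem \ref{thm:oldbraid}, and hence on every $B_{l,k}$. On the generators at $i$ and $j$ the relation is evident if $c_{ij}=0$. If $i\sim j$, it holds there because it holds in $\U_{\{i,j\}}$.

Consider the last relation in \eqref{eq:signedBern}. Both sides fix $B_{l,k}$ when $c_{il}=0$. For $J=\{i,j\}$ with $j\sim i$, choose $o(i)=1$ and $o(j)=-\ep$ in the definition of $\iota_J$. Then $\iota_J$ intertwines $Y_{\omega_i}$ with $X_i$, and $Y_{\omega_j}$ with $\vs_jX_j$. The operators $\vs_lX_l$ with $l\notin J$ act trivially on $\iota_J(\U_J)$. So on this subalgebra the relation is \eqref{eq:Bern} for $\U_J$. Theorem \ref{thm:braid} is proved.

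\section{Verification of the gluing property}\label{sec:glue}

We prove Proposition \ref{prop:glue}, keeping its notation.

\subsection{Adjoining the missing degree shift}
The shift $X_0$ need not act on $A$. We therefore pass to the algebra $\tilde A=\prod_{k\in\Z}A$ of sequences $y=(y_k)$. The group $\G$ acts on $\tilde A$ by
\[
(gy)_k=\tau^k(g)\,y_k\quad(g\in\BB),\qquad (X_0y)_k=y_{k-1}.
\]
The central units $\tilde K_\gamma=(K_{X_0^{-k}\gamma})_{k\in\Z}$ satisfy $g\tilde K_\gamma=\tilde K_{g\gamma}$ for all $g\in\G$.

\begin{lemma}\label{lem:three}
Let $i\in\I_0$, and let $y\in\tilde A$ be fixed by $X_l$ for all $l\in\I_0\setminus\{i\}$. If $y_{-1}=y_0=y_1=0$, then $y=0$.
\end{lemma}

\begin{proof}
We have $y_k=(X_ly)_k=X_{\omega_l}y_{k-a_l}$. So the set $\{k\mid y_k=0\}$ is stable under translation by the greatest common divisor of the $a_l$ with $l\in\I_0\setminus\{i\}$. The coefficients of the highest root show that this divisor is $1$ in types A, D, E, at most $2$ in types B, C, F, and at most $3$ in type G.
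\end{proof}

For $i\in\I_0$, let $\tb_i\in\tilde A$ be the constant sequence $b_i$. It is fixed by $X_0$. By the equivariance of $f_\infty$, it is fixed by $X_l$ for every $l\in\I\setminus\{i\}$. We define $\tb_0$ as follows.
\begin{itemize}
\item If $\Omega\ne1$, choose $\pi\in\Omega$ and $r\in\I_0$ with $\pi(r)=0$, and put $\tb_0=\pi\tb_r$.
\item If $\Omega=1$, the type is $E_8$, $F_4$ or $G_2$. The node $0$ has a single neighbor $j$, and $c_{0j}=c_{j0}=-1$. Put $\tb_0=T_jT_0\tb_j$.
\end{itemize}
In the second case $T_0(B_j)=T_j^{-1}(B_0)$ and $T_j(B_0)=T_0^{-1}(B_j)$ in $\U$, by Theorem \ref{thm:oldbraid}. In both cases, the equivariance of $f_k$ gives
\begin{equation}\label{eq:comp}
(\tb_0)_k=f_k(B_0)\qquad(|k|\le1).
\end{equation}

\begin{lemma}\label{lem:fix}
The element $\tb_0$ is fixed by $X_l$ for all $l\ne0$. If $\Omega=1$, then also $T_0T_j\tb_0=\tb_j$.
\end{lemma}

\begin{proof}
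If $\Omega\ne1$, then $X_l\pi\tb_r=\pi X_{\pi^{-1}l}\tb_r=\pi\tb_r$, since $\pi^{-1}l\neq r$.

Let $\Omega=1$. For $l\notin\{0,j\}$, the element $X_l$ commutes with $T_0$ and $T_j$ and fixes $\tb_j$. So it fixes $\tb_0$ and $y=T_0T_j\tb_0-\tb_j$. For $|k|\le1$ we have $y_k=f_k(T_0T_jB_0-B_j)=0$. Lemma \ref{lem:three} gives $y=0$.

Applying \eqref{eq:G} twice, we get $X_j=T_jT_0X_\nu T_0T_j$. Here $\nu\in\Z^\I$ is the image under $s_0s_j$ of the $j$-th basis vector, and $\nu_j=0$. Therefore
\[
X_j\tb_0=T_jT_0X_\nu\tb_j=T_jT_0\tb_j=\tb_0.\qedhere
\]
\end{proof}

For $i\in\I$ and $k\in\Z$, put $\tb_{i,k}=X_i^{-k}\tb_i$. Then $X_l\tb_{i,k}=\tb_{i,k-\delta_{il}}$ for all $l\in\I$.

\subsection{The defining relations}
We show that $B_{i,k}\mapsto\tb_{i,k}$, $\K_\gamma\mapsto\tilde K_\gamma$ defines a homomorphism $\UU\to\tilde A$. The images of the $H_{i,m}$ are determined by \eqref{R4}, so it suffices to check the relations on each pair of nodes separately.

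\smallskip
(1) \emph{Pairs in $\I_0$.} For $i\in\I_0$, the element $\tb_{i,k}$ is the constant sequence $f_\infty(B_{i,k})$. The relations hold by Theorem \ref{thm:Dr}.

\smallskip
(2) \emph{Pairs $\{0,i\}$ with $c_{0i}=0$.} The commutator $[\tb_0,\tb_i]$ is fixed by $X_l$ for $l\notin\{0,i\}$. Its components of index $0$ and $\pm1$ vanish by \eqref{eq:comp}. So it is zero by Lemma \ref{lem:three}. Applying $X_0^{-k}X_i^{-l}$ gives $[\tb_{0,k},\tb_{i,l}]=0$, and all relations between the two nodes follow. The one-node relations at $0$ are included in the next two cases.

\smallskip
(3) \emph{Pairs $\{0,j\}$ with $j\sim0$, when $\Omega\ne1$.} We rotate the pair into $\I_0$, as is done in type A in \cite{VV96,Mi99}. There is $\pi'\in\Omega$ with $\pi'\{0,j\}\subset\I_0$. Indeed, every nontrivial element of $\Omega$ moves $0$, and at most one sends $j$ to $0$. This settles the case $|\Omega|\ge3$. If $|\Omega|=2$, then $a_j=2$, so no element sends $j$ to $0$.

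For $i\in\{0,j\}$, the element $\pi'\tb_i-\tb_{\pi'i}$ is fixed by $X_0$, because $X_0\pi'=\pi'X_l$ with $l\neq i$. So it is a constant sequence. Its component of index $0$ vanishes by the equivariance of $f_0$. It follows that $\pi'\tb_{i,k}=\tb_{\pi'i,k}$ for all $k$. The relations for $\{0,j\}$ are therefore the images under $\pi'^{-1}$ of relations proved in (1).

\smallskip
(4) \emph{The pair $J=\{0,j\}$ with $j\sim0$, when $\Omega=1$.} Here $J$ has type $A_2$. Consider the two Serre relations between $\tb_0$ and $\tb_j$, and the formulas of Theorem \ref{thm:oldbraid} for $T_a(\tb_c)$ with $a,c\in J$. Each says that a certain element of $\tilde A$ is zero. That element is fixed by $X_l$ for $l\notin J$, and its components of index $0$ and $\pm1$ vanish by \eqref{eq:comp} and the equivariance of the $f_k$. So all these identities hold, by Lemma \ref{lem:three}.

Let $A_J$ be the subalgebra generated by the orbits of $\tb_0$, $\tb_j$, $\tilde K_{\alpha_0}^{\pm1}$ and $\tilde K_{\alpha_j}^{\pm1}$ under $\langle T_0,T_j,X_0,X_j\rangle$. For $l\notin J$, the element $X_l$ commutes with this group and fixes those generators, so it acts trivially on $A_J$. By \eqref{eq:G} and the presentation \eqref{eq:Bern}, the extended affine braid group $\Br_J$ of type $A_2$ acts on $A_J$, with its two fundamental coweights acting as $X_0$ and $X_j$.

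Call the third node of the affinization of $J$ by the name $*$. By \eqref{eq:Y}, the rotation $j\mapsto0\mapsto*\mapsto j$ in $\Br_J$ acts as $\varrho=X_jT_j^{-1}T_0^{-1}$. Lemma \ref{lem:fix} gives
\[
\varrho\,\tb_j=X_j\tb_0=\tb_0.
\]
Put $\tb_*=\varrho\,\tb_0$ and $\alpha_*=\delta'-\alpha_0-\alpha_j$. Since $\varrho^3=1$ on $A_J$, the map $\varrho$ permutes $\tb_j,\tb_0,\tb_*$ cyclically. It does the same to $\tilde K_{\alpha_j},\tilde K_{\alpha_0},\tilde K_{\alpha_*}$, and by conjugation to $T_j,T_0,T_*$.

Every pair of the three nodes is a rotation of $J$. Hence all the Serre relations of $\U_J$, and all the formulas for the action of $\Br_J$, hold for these elements. We obtain a $\Br_J$-equivariant homomorphism $\U_J\to A_J$. By equivariance it sends the current generators of Theorem \ref{thm:Dr} to $\tb_{0,k}$ and $\tb_{j,k}$. It sends $C$ to $\tilde K_{\delta'}$. So all relations supported on $J$ hold.

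\smallskip
We have constructed a homomorphism $\UU\to\tilde A$ which commutes with every $X_i$. Let $\varphi$ be its composite with the projection to the component of index $0$. Then $\varphi$ commutes with $X_\lambda$ for $\lambda\in P$, and $\varphi\vv=f_\infty$ by (1). For $|k|\le1$, equation \eqref{eq:comp} gives
\[
\varphi(B_{0,k})=(X_0^{-k}\tb_0)_0=(\tb_0)_k=f_k(B_0).
\]
Together with hypotheses (2) and (3) of the proposition, this shows that $\varphi\hh_k=f_k$. Proposition \ref{prop:glue} is proved.

\end{document}
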